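# Craig Interpolation for Guarded Fixpoint Logics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that no decidable fragment of least fixpoint logic (LFP) containing guarded fixpoint logic (GFP) has Craig interpolation. In contrast, once the arity of relations is bounded, GFP does extend to a decidable fragment of LFP with Craig interpolation.

## I. Background

**Decidable Fragments of LFP.** The guarded fragment (GFO) [1], the unary-negation fragment (UNFO) [2] and the guarded-negation fragment (GNFO) [3] remain decidable when suitably restricted fixpoint operators are added. The resulting logics are GFP [4], UNFP [2] and GNFP [3]. Each contains the modal μ-calculus, and GNFP expresses all sentences of the other two. A still larger decidable logic, GNFP-UP, admits unguarded parameters in fixpoints [5]. All of these are fragments of LFP.

**The Craig Interpolation Property (CIP).** An *interpolant* for an entailment $\varphi\models\psi$ is a sentence $\vartheta$ with $\varphi\models\vartheta\models\psi$ that uses only relation symbols common to $\varphi$ and $\psi$. In this paper, a logic has CIP if it contains an interpolant for every entailment between its sentences. It is *decidable* if entailment between its sentences is decidable. Signatures are finite and relational.

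CIP fails for GFO [6] and holds for GNFO [7]. Among fixpoint logics, it holds for the μ-calculus [8] and for UNFP [9]. It fails for GFP and GNFP, for which only weakened, "modal" forms of interpolation are known [9, 10].

**Can CIP Be Repaired for Fixpoint Logics?** Ten Cate and Comer [11, 12] asked which fragments of first-order logic (FO) can be extended to decidable fragments with CIP. Under natural closure assumptions, they found that GNFO is the least extension of GFO with CIP, while the two-variable fragment FO² can only be repaired by passing to all of FO. We answer the same question for GFP, with LFP in the role of FO.

| Logic | Ambient logic | Decidable extension with CIP? |
|---|---|---|
| GFO | FO | yes, and GNFO is the least one [11] |
| FO² | FO | no [11] |
| GFP | LFP | **no** (Theorem II.1) |
| GFP, arity at most $k$ | LFP | **yes** (Theorem III.1) |

The proofs in [11] use entailments that have just one interpolant, up to equivalence. Such an interpolant is equivalent to $\forall\overline P\,\psi$, where $\overline P$ lists the symbols private to the conclusion $\psi$. For $\psi$ in GFP, it is decidable whether a given guarded sentence entails $\forall\overline P\,\psi$. Our negative result therefore uses an entailment with many interpolants, and shows that every choice in LFP leads to undecidability. Our positive result has to make a careful choice among them.

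## II. Repairing Interpolation for GFP

GFP extends GFO with formulas $[\mathbf{lfp}\,X\overline x.\,\varphi](\overline y)$, where $X$ occurs positively in $\varphi$ and never as a guard, and the free variables of $\varphi$ are among $\overline x$. The only fixpoint needed in this section is

$$\mathrm{WF}:=\forall t\,[\mathbf{lfp}\,Xt.\ \forall s(s<t\to X(s))](t),$$

which says that the binary relation $<$ is well-founded.

In a round of the *bijective $\ell$-pebble game* [13] on structures $A$ and $B$, Spoiler lifts one of $\ell$ pairs of pebbles, Duplicator names a bijection $A\to B$, and Spoiler places the pair on an element and its image. We write $A\equiv_\ell B$ if Duplicator can forever keep the pebbled pairs a partial isomorphism. A sentence is *finite-variable* if it is invariant under $\equiv_\ell$ for some $\ell$. Every LFP-sentence is finite-variable. Over finite structures, so is every sentence of partial fixpoint logic and of fixpoint logic with counting (cf. [14]).

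**Theorem II.1.** *Let $L$ be a logic such that*

1. *GFO-sentences can be effectively translated into $L$ over the same signature,*
2. *$L$ expresses $\mathrm{WF}$ and is closed under conjunction,*
3. *every $L$-sentence is finite-variable, and*
4. *$L$ has CIP.*

*Then $L$ is undecidable. The same holds when all notions are restricted to finite structures.*

Thus no decidable fragment of LFP that effectively contains GFP has CIP. This covers GNFP-UP and any future decidable extension of it inside LFP. Also, although GNFO and UNFP are both decidable and have CIP, no conjunction-closed fragment of LFP that effectively contains both shares these two properties.

The theorem follows from a statement about a single entailment.

**Proposition II.2.** *There are GFO-sentences $\gamma$ and $\psi_0$ with $\gamma\land\mathrm{WF}\models\psi_0$ such that, for every finite-variable interpolant $\vartheta$, it is undecidable whether a given GFO-sentence entails $\vartheta$. The same holds over finite structures.*

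The proof is in Appendix A. The premise says that congruence closure refutes a system of linear equations, and the conclusion says that the system has no solution. We encode the word problem of a group in such systems. The encoding has high girth, so a finite-variable sentence can detect no contradiction other than the intended one. The last step uses the construction of Cai, Fürer and Immerman [15] in the form developed for linear equations in [16, 17], with an expansion argument as in [18].

## III. Repairing Interpolation for GFP of Bounded Arity

The guarded sentences used in Proposition II.2 have relations whose arity grows with the number of variables of $\vartheta$. This cannot be avoided.

**Theorem III.1.** *For every $k$ there is a fragment $L_k$ of LFP, with a decidable syntax, over the signatures of arity at most $k$, such that*

1. *$L_k$ contains GFP over these signatures,*
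2. *$L_k$ is effectively closed under the Boolean connectives, guarded quantification and the fixpoint operators of GFP,*
3. *$L_k$ is decidable, and*
4. *$L_k$ has CIP, and interpolants are computable.*

The logic $L_k$ adds to GFP certain generalized quantifiers. Each asks whether some structure from a regular family of structures of bounded treewidth maps homomorphically into a defined structure. They are related to the canonical Datalog programs of Feder and Vardi [19].

Arbitrary regular families would make the logic undecidable. We only use families that are themselves closed under homomorphisms, and the difficulty is to find enough of them. We obtain them by a maximality argument (Lemma B.7), and then define the interpolant by a parity game. The proof is in Appendix B. It uses tree codes and unravellings in the manner of [10, 20].

We leave open whether, for unbounded arity, some decidable logic *outside* LFP repairs GFP. By Theorem II.1, such a logic must contain sentences that are not finite-variable. We also do not treat finite structures or interpolants with free variables in Theorem III.1.

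## Appendix A. Proof of Theorem II.1

### The entailment

Let $\sigma_0=\{E,Z,O\}$, with $E$ ternary and $Z,O$ unary. A $\sigma_0$-structure $A$ is *solvable* if some $f:A\to\mathbb F_2$ is $0$ on $Z$, is $1$ on $O$, and satisfies $f(x)+f(y)=f(u)$ whenever $E(x,y,u)$.

Let $\approx$ be the least equivalence relation on $A$ such that

$$E(x,y,u),\quad E(x',y',u'),\quad x\approx x',\quad y\approx y'\quad\text{imply}\quad u\approx u'.\tag{1}$$

We say that $A$ *clashes* if $a\approx b$ for some $a\in Z$ and $b\in O$. The kernel of a solution obeys (1), so a structure that clashes is not solvable.

Let $\psi_0$ be the GFO-sentence saying that a fresh unary predicate $S$ is not the characteristic function of a solution. Let $\gamma$, with fresh symbols $T$, $G$ and $<$, be the conjunction of

$$\exists zz't\,\big(T(z,z',t)\land Z(z)\land O(z')\big)$$

and

$$\forall zz't\,\Big(T(z,z',t)\to z=z'\lor\exists\overline v\,\big(G(z,z',t,\overline v)\land s<t\land(T(z,z',s)\lor\delta)\big)\Big),$$

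where $\overline v=s,x,y,u,x',y',u'$ and

$$\delta:=T(z,u,s)\land T(u',z',s)\land E(x,y,u)\land E(x',y',u')\land T(x,x',s)\land T(y,y',s).$$

**Lemma A.1.** *A $\sigma_0$-structure expands to a model of $\gamma\land\mathrm{WF}$ if and only if it clashes.*

*Proof.* In a model of $\gamma\land\mathrm{WF}$, induction along $<$ shows that $T(z,z',t)$ implies $z\approx z'$. So the model clashes.

Conversely, suppose $a\approx b$ with $a\in Z$ and $b\in O$. There are equivalence relations $\approx_0,\dots,\approx_m$ such that $\approx_0$ is equality, $a\approx_m b$, and each arises from the previous one by merging two classes according to (1). Since $m$ merges take place, there are distinct elements $t_0,\dots,t_m$. Let $<$ consist of the pairs $(t_i,t_{i+1})$, let $T=\{(z,z',t_i):z\approx_i z'\}$, and let $G$ be the full relation. This expansion satisfies $\gamma\land\mathrm{WF}$. ∎

Hence $\gamma\land\mathrm{WF}\models\psi_0$. Moreover, every interpolant is true in all structures that clash and false in all solvable ones. Fix an interpolant $\vartheta$ that is invariant under $\equiv_\ell$.

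### The reduction

We treat both versions of Proposition II.2 together.

- Over all structures, let $\Gamma$ be a finitely presented group with undecidable word problem (Novikov–Boone [21]). Call a word *trivial* if it equals $1$ in $\Gamma$.
- Over finite structures, call a word *trivial* if it equals $1$ in every finite quotient of $\Gamma$. Choose a finitely presented $\Gamma$ for which this is undecidable. Such a group exists by Slobodskoi [22]; see [23, Theorem 2.1].

Present $\Gamma$ as a monoid by a finite alphabet $\Sigma$ and finitely many relations $r=1$, with each $r$ nonempty.

Free groups are residually finite. So there is a finite group $P$ with elements $g_{a,i}$, for $a\in\Sigma$ and $i\in\{1,2,3\}$, such that no nonempty reduced word of length at most $4\ell+8$ in these letters and their inverses equals $1$.

Below, $\overline x=(x_p)_{p\in P}$, and similarly for other tuples. Using fresh symbols $\mathit{Layer}$ and $G_v$, define for $a\in\Sigma$ and for nonempty words $v=a_1\cdots a_m$:

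$$\mathit{step}_a(\overline x,\overline y):=\mathit{Layer}(\overline x)\land\mathit{Layer}(\overline y)\land\bigwedge_{p\in P}E(x_{pg_{a,1}},x_{pg_{a,2}},y_{pg_{a,3}}),$$

$$\mathit{path}_v(\overline x^0,\dots,\overline x^m):=G_v(\overline x^0,\dots,\overline x^m)\land\bigwedge_{j=1}^m\mathit{step}_{a_j}(\overline x^{j-1},\overline x^j).$$

For a nonempty word $w$, let $\beta_w$ be the conjunction of the following GFO-sentences:

1. $\forall\overline x\,(\mathit{Layer}(\overline x)\to\exists\overline y\ \mathit{path}_a(\overline x,\overline y))$, for each $a\in\Sigma$;
2. $\forall\overline x\,(\mathit{Layer}(\overline x)\to\exists\overline x^1\cdots\overline x^{|r|-1}\ \mathit{path}_r(\overline x,\overline x^1,\dots,\overline x^{|r|-1},\overline x))$, for each relation $r=1$;
3. $\exists\overline x^0\cdots\overline x^{|w|}\,(\mathit{path}_w(\overline x^0,\dots,\overline x^{|w|})\land Z(x^0_1)\land O(x^{|w|}_1))$.

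**Lemma A.2.** *If $w$ is trivial, then $\beta_w\models\vartheta$.*

*Proof.* In a model of $\beta_w$, let $X$ be the set of tuples in $\mathit{Layer}$, taken modulo coordinatewise $\approx$. By rule (1) and item 1, each $\mathit{step}_a$ induces a total function on $X$. By item 2, each $r$ induces the identity. So $\Gamma$ acts on $X$, and it acts through a finite quotient if the model is finite. Thus $w$ acts as the identity. By item 3 the model clashes, so it satisfies $\vartheta$. ∎

Now suppose that $w$ is not trivial. Let $H$ be a quotient of $\Gamma$ in which $w\ne1$, chosen finite if we work over finite structures. Consider the linear system over $\mathbb F_2$ with variables $V=H\times P$, the *ternary* equations

$$(h,pg_{a,1})+(h,pg_{a,2})=(ha,pg_{a,3})\qquad(h\in H,\ a\in\Sigma,\ p\in P),$$

and two *unary* equations $v_0=0$ and $v_1=1$. Here $v_0=(1,1)$ and $v_1=(w,1)$, so $v_0\neq v_1$.

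For a finite set $M$ of equations, let $\partial M$ be the set of variables that occur in an odd number of them. Let $c(M)$ be the sum of their constant terms.

**Lemma A.3.** *If $1\le|M|\le2\ell+4$, then $|\partial M|\ge\max(1,|M|-2)$.*

*Proof.* The three variables of a ternary equation have different $P$-coordinates. Consider a cycle through $n$ equations in the incidence graph of variables and ternary equations. Passing through an equation with letter $a$, from its $i$-th to its $j$-th variable, multiplies the $P$-coordinate by $g_{a,i}^{-1}g_{a,j}$, where $i\ne j$. A variable is the $j$-th variable of at most one equation with letter $a$. Hence the next factor does not begin with $g_{a,j}^{-1}$. The cycle thus spells a reduced word of length $2n$ that equals $1$ in $P$, and so $n>2\ell+4$.

Let $M$ have $m$ ternary equations. The case $m=0$ is clear. If $m\ge1$, their incidence graph is a forest with $3m$ edges, so it has $n\ge2m+1$ variables. At least $2n-3m\ge m+2$ of these have degree one. The unary equations affect at most two variables. Therefore $|\partial M|\ge m\ge\max(1,|M|-2)$. ∎

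For $U\subseteq V$ with $|U|\le\ell$, let $\mathcal M_U$ consist of the sets $M$ with $|M|\le\ell+2$ and $\partial M\subseteq U$. Call $f:U\to\mathbb F_2$ *good* if $\sum_{v\in\partial M}f(v)=c(M)$ for all $M\in\mathcal M_U$. Restrictions of good maps are good. A good map satisfies every equation whose variables lie in its domain.

**Lemma A.4.** *The empty map is good. If $U\subseteq U'$ and $|U'|\le\ell$, then every good map on $U$ extends to a good map on $U'$.*

*Proof.* By Lemma A.3, $\mathcal M_\emptyset=\{\emptyset\}$. The same lemma shows that $\mathcal M_{U'}$ is closed under symmetric difference and that the linear map $\partial$ is injective on it. So $\partial M\mapsto c(M)$ is a linear functional on the subspace $\partial\mathcal M_{U'}$ of $\mathbb F_2^{U'}$. A good map on $U$ defines a linear functional on the subspace $\mathbb F_2^U$. The two functionals agree on the intersection of these subspaces, which is $\partial\mathcal M_U$. Any common linear extension gives a good map on $U'$. ∎

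**Lemma A.5.** *If $w$ is not trivial, then $\beta_w\not\models\vartheta$.*

*Proof.* For $b\in\mathbb F_2$, let $A_b$ have domain $V\times\mathbb F_2$, with $Z=\{(v_0,0)\}$ and $O=\{(v_1,b)\}$. Let $E$ consist of the triples $((u,i),(u',j),(u'',i+j))$ for all $i,j\in\mathbb F_2$ and all ternary equations $u+u'=u''$.

The structure $A_1$ is solved by $(v,i)\mapsto i$, so it falsifies $\vartheta$. The structure $A_0$ expands to a model of $\beta_w$: let $\mathit{Layer}$ consist of the tuples $((h,p),0)_{p\in P}$ for $h\in H$, and let every $G_v$ be full. It remains to show that $A_0\equiv_\ell A_1$.

Duplicator maintains a good map $f$ on the set $U$ of pebbled variables such that every pebbled pair has the form $(v,i)\mapsto(v,i+f(v))$. This is a partial isomorphism, because $f$ satisfies all equations within $U$. When Spoiler lifts a pair, she restricts $f$ to the remaining variables. For each $v\in V$ she then picks a good extension $f_v$ defined at $v$, and she plays the bijection $(v,i)\mapsto(v,i+f_v(v))$. Every placement preserves her invariant. ∎

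*Proof of Proposition II.2.* By Lemmas A.2 and A.5, $\beta_w\models\vartheta$ if and only if $w$ is trivial. The map $w\mapsto\beta_w$ is computable. ∎

*Proof of Theorem II.1.* By conditions 1 and 2, $L$ expresses $\gamma\land\mathrm{WF}$ and $\psi_0$. By conditions 3 and 4, it contains a finite-variable interpolant $\vartheta$. By condition 1, a decision procedure for $L$ would decide which GFO-sentences entail $\vartheta$. This contradicts Proposition II.2. ∎

## Appendix B. Proof of Theorem III.1

Fix $k$. All signatures now have arity at most $k$. A set of elements is *guarded* if it has at most one element or is contained in a tuple of some relation. A tuple is guarded if its set of entries is.

### Guarded fixpoint logic with quantifiers

A *code* is a finite or infinite binary tree. Each node carries a structure with domain $\{1,\dots,j\}$ for some $0\le j\le k$, called its *bag*, and a partial injection from this domain into that of its parent. The code describes the union of its bags, with elements identified along the injections.

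A structure is *narrow* if it has a code. Equivalently, it is countable and has a tree decomposition with bags of size at most $k$. A *pointed* narrow structure is given by a code in which a tuple inside one bag is marked. A class of these is *regular* if the set of all codes of its members is definable in monadic second-order logic (MSO).

Over binary trees, MSO is decidable and effectively equivalent to nondeterministic parity automata [24, 25]. An infinite sequence of priorities is *even* if the largest priority occurring infinitely often is even.

**Definition B.1.** A *quantifier* $Q$ is a regular class of pointed narrow structures, over a signature $\{R_1,\dots,R_n\}$, that is closed under homomorphisms between such structures. An arbitrary pointed structure *satisfies* $Q$ if some member of $Q$ maps homomorphically to it.

For pointed narrow structures, satisfaction is the same as membership.

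A *guard* for a tuple of distinct variables $\overline y$ is a finite disjunction of formulas $\exists\overline z\,\alpha$, where $\alpha$ is a relational atom with exactly the variables $\overline y\,\overline z$. For a single variable we also allow $y=y$.

**Definition B.2.** For a set $\mathcal Q$ of quantifiers, the formulas of $\mathrm{GFP}(\mathcal Q)$ are built from $\top$, $\bot$, atoms, negated atoms and positive occurrences of fixpoint variables. The constructors are $\land$, $\lor$, least and greatest fixpoints without first-order parameters, and, for $Q\in\mathcal Q$,

$$Q(\gamma_1\land\varphi_1,\dots,\gamma_n\land\varphi_n)(\overline x),\qquad\neg Q(\gamma_1\land\neg\varphi_1,\dots,\gamma_n\land\neg\varphi_n)(\overline x).$$

Here $\gamma_i$ is a guard for a tuple $\overline y_i$ that includes all free variables of $\varphi_i$. The $i$-th argument binds $\overline y_i$ and defines the relation $R_i$. The first formula says that the structure so defined, pointed at $\overline x$, satisfies $Q$. The second says that the structure defined by its arguments does not.

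This logic is closed under negation, by duality. Every conjunctive query with at most $k$ variables defines a quantifier. Let $\mathcal Q_0$ be the set of these. Guarded quantification is a special case, so $\mathrm{GFP}(\mathcal Q_0)$ contains GFP.

**Lemma B.3.** *$\mathrm{GFP}(\mathcal Q)$ translates effectively into LFP. Hence its satisfiable sentences have countable models.*

*Proof.* Take a parity automaton for $Q$. A structure satisfies $Q$ if and only if Eloise wins the following game. She builds a code, a run and a homomorphism node by node, while Abelard chooses the branch. A position consists of a state, a node label and at most $k$ elements. The winning region of such a parity game is defined by a nested fixpoint [25], here positive in the $R_i$. The second claim is the Löwenheim–Skolem theorem for LFP [26]. ∎

### Unravellings and local truth

Let $A$ be countable and let $\overline a$ be a tuple of at most $k$ distinct elements. Consider the tree of all sequences $X_0\cdots X_n$ of subsets of $A$ of size at most $k$, where $X_0$ is the set of entries of $\overline a$. At each sequence place a copy of the substructure on $X_n$, called a *cell*. Identify its copies of the elements of $X_{n-1}\cap X_n$ with those in the parent cell.

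The result is the narrow structure $U(A,\overline a)$. Its *root* is the initial copy of $\overline a$. The projection $\pi:U(A,\overline a)\to A$ is a homomorphism, and it is a partial isomorphism on each cell.

A homomorphism $h:O\to O'$ *has lifts at* $\overline t$ if every homomorphism from a pointed narrow structure to $(O',h\overline t)$ factors through $h:(O,\overline t)\to(O',h\overline t)$. The map $\pi$ has lifts at every tuple inside a cell. To see this, root a decomposition of the given structure at its marked bag, and follow the images of its bags downwards from that cell. This construction sends every bag into a cell.

A *covered structure* $(J,\mathcal O)$ is a structure $J$ with a family $\mathcal O$ of induced substructures, called *parts*. *Local truth* in $(J,\mathcal O)$ is defined like ordinary truth, with one change. The unnegated formula $Q(\gamma_1\land\varphi_1,\dots)(\overline x)$ holds at $\overline t$ if, for every part $O$ containing $\overline t$, the pointed structure $(O^*,\overline t)$ satisfies $Q$. Here $O^*$ has the domain of $O$, and its $i$-th relation consists of the tuples that satisfy $\gamma_i$ in $O$ and satisfy $\varphi_i$ locally in $(J,\mathcal O)$. In $(J,\{J\})$, local truth is ordinary truth.

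**Lemma B.4.** *Let $\varphi$ be a sentence.*

*(a) If every guarded set of $J$ lies in a part and $\varphi$ is locally true in $(J,\mathcal O)$, then $J\models\varphi$.*

*(b) Let $h:J\to J'$ be a homomorphism that is a partial isomorphism on every guarded set. Suppose that $h$ maps each part $O$ into a part $O'$, and that $h:O\to O'$ has lifts at all tuples of $O$ that are guarded in $J$. If $\varphi$ is locally true in $(J',\mathcal O')$, then it is locally true in $(J,\mathcal O)$.*

*Proof.* Subformulas of a sentence are only evaluated at guarded tuples. Part (a) follows by induction on formulas, since quantifiers are preserved under homomorphisms.

For (b), we show by induction that, for guarded $\overline t$, local truth at $h\overline t$ implies local truth at $\overline t$. We assume the same implication for the free fixpoint variables. Literals and connectives are immediate. For least fixpoints, use induction on stages. For a greatest fixpoint, the guarded tuples that $h$ maps into it form a post-fixed point.

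For $\neg Q$, the induction hypothesis makes $h$ a homomorphism between the two structures defined by the arguments. If the first satisfied $Q$ at $\overline t$, the second would satisfy it at $h\overline t$.

For $Q$, let $O$ be a part containing $\overline t$. Some $(C,\overline c)\in Q$ maps to $(O'^*,h\overline t)$. Replace each $R_i$-tuple of $C$ by an atom that witnesses $\gamma_i$ for its image, using fresh elements for the quantified variables. The result is narrow and maps to $O'$. Lift this map to $O$. The $R_i$-tuples of $C$ are then sent to tuples that satisfy $\gamma_i$ in $O$, and these satisfy $\varphi_i$ by induction. So $(C,\overline c)$ maps to $(O^*,\overline t)$. ∎

A *marked code* is a code partitioned into connected *regions*, each flagged as *own* or *foreign*. It describes a covered structure, whose parts are induced by the elements of the own regions.

**Lemma B.5.** *For each sentence $\varphi$ one can compute a parity automaton $\mathcal A_\varphi$ that accepts exactly the marked codes in which $\varphi$ is locally true. Satisfiability is decidable.*

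*Proof.* Guarded tuples lie in bags, so sets of guarded tuples can be represented by tuples of sets of nodes. Atoms, connectives and fixpoints then translate into MSO. For $\neg Q$, apply the MSO definition of $Q$ to the code with its bags relabelled by the arguments. For $Q$, do the same inside each own region containing the tuple. This suffices, because a tuple that lies in a part and in some bag also lies in a bag of that region.

If $\varphi$ is satisfiable, it has a countable model $A$. By Lemma B.4(b) it also holds in $U(A,\emptyset)$. So it is enough to test $\mathcal A_\varphi$ for emptiness on codes of nonempty structures with a single own region. ∎

### Contexts and safe families

Fix a sentence $\varphi$ over a signature $\sigma$. A *label* $x$ consists of

- a state $q_x$ and a priority $p_x$ of $\mathcal A_\varphi$,
- a *side*, which is own or foreign, and
- a *sort*, which is a $\sigma$-structure on $\{1,\dots,j\}$ for some $0\le j\le k$.

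There are two *initial* labels, one for each side. They have the initial state, the least priority and the empty sort. A tuple of distinct elements *has* a given sort if it enumerates an induced copy of that sort.

**Definition B.6.** A *context of type $x$* is a narrow $\sigma$-structure with a *root* and a set of *ports*. The root and the ports are tuples of distinct elements, and in some code each of them lies in a bag. The root has the sort of $x$. Each port is nonempty, carries one label of the side opposite to $x$, and has the sort of that label.

If $x$ is foreign, we require two further things. The ports are closed under permutations and nonempty subtuples. They include all nonempty guarded tuples of distinct elements, and the root unless it is empty.

A foreign context is thus determined by its root and its labelled ports. A *port map* between foreign contexts of the same type sends the root to the root and ports to ports with the same label. It is a homomorphism, and a partial isomorphism on guarded sets.

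A code of a context is *normal* if its top bag is the root and each port is the bag of exactly one designated leaf. These bags carry the respective sorts, and the leaves are annotated with their labels. A code with the root and ports marked in its bags can be made normal by re-rooting and inserting boundedly many nodes per node. This is an MSO transduction, so inverse images under it preserve MSO-definability [27].

A *family* $H$ assigns to each label $x$ a set $H_x$ of normal codes of contexts of type $x$. A context is *in* $H_x$ if one of its normal codes is.

An *assembly* over $H$ is a marked code built as follows.

1. Start with a member of $H_x$, for an initial label $x$.
2. Below each port leaf, hang a *spine*: an infinite leftward path of copies of its bag.
3. If the port has label $x'$, any spine nodes may receive members of $H_{x'}$ as right children, with their roots identified with the port. Continue recursively from step 2.

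Each of these codes, together with its spines, is a region, flagged by its side. On each branch that enters infinitely many regions, we require the priorities of their types to form an even sequence. Since sorts match, every context is an induced substructure of the whole.

A family is *safe* if $\mathcal A_\varphi$ accepts all its assemblies, with the labels erased. We will use the following instance of Lemma B.4(b).

> (†) Suppose the contexts of one marked code are mapped to those of another, compatibly with the gluing, by isomorphisms or, for foreign contexts, by port maps. If the second code is accepted, so is the first.

Consider runs of $\mathcal A_\varphi$ on a normal code $c$ that are accepting on all infinite branches and treat each port leaf as having a left child. Such a run gives each port leaf a triple: its label, the state sent to that child, and the largest priority on the path from the top. The *profile* of $c$ is the set of pairs $(q,R)$ such that some such run from $q$ gives exactly the set $R$ of triples.

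Call $H$ *tame* if membership in each $H_x$ depends only on the profile. There are finitely many tame families, and they are MSO-definable. So are their sets of assemblies, and hence safety of a tame family is decidable. A *maximal family* is a family that is maximal among the safe tame ones. The maximal families can be computed from $\varphi$.

**Lemma B.7.** *Every safe family is contained in a maximal family. Moreover, let $H$ be maximal and $x$ foreign. If $C'$ has a port map to a context in $H_x$, then all normal codes of $C'$ belong to $H_x$.*

*Proof.* We show that each of the following operations preserves safety:

- (i) for all $x$, add to $H_x$ every code $c'$ of type $x$ that has the same profile as some $c\in H_x$;
- (ii) for all foreign $x$, add to $H_x$ every code $c'$ whose context has a port map to that of some $c\in H_x$.

The first claim then follows from (i). The second follows by applying (ii) and then (i) to a maximal family.

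Let $T'$ be an assembly over the enlarged family. We may assume that, within each region, spines with the same label carry identical subtrees. To arrange this, recursively give each spine all right children of all spines with its label in that region. This creates no new sequences of types along branches, and by (†) it suffices to show that the larger assembly is accepted.

Now recursively replace each new code $c'$ by the corresponding $c$. Below a port leaf of $c$ with label $x'$, put the transformed version of the spine that $c'$ has for $x'$, or a bare spine if there is none. The result $T$ is an assembly over the original family, so it has an accepting run $\rho$.

In case (ii), the port maps combine to a map from $T'$ to $T$, and (†) applies.

In case (i), we build a run on $T'$ from the top down. Suppose $c'$ is to be entered in a state $q$ in which $\rho$ enters a counterpart $c$ of it. Let $R$ be the set of triples that $\rho$ gives on $c$. Choose a run on $c'$ from $q$ with the same set $R$. For each port leaf of $c'$, choose a port leaf of $c$ with the same triple and copy $\rho$ along its spine. The right children are again entered in the same states as counterparts of theirs, so we can continue.

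A branch of $T'$ that eventually stays in one code or one spine is accepting. Every other infinite branch has, region by region, the same largest priorities as a branch of $T$. So the run is accepting. ∎

Next, fix $\sigma_0\subseteq\sigma$. Call a tuple *shared* if it is nonempty, has distinct entries, and is guarded in the $\sigma_0$-reduct. A tuple inside a cell of $U(A,\overline a)$ is shared if and only if its projection is, because any guarding atom occurs in a child cell.

Let $U^-(A,\overline a)$ be obtained from $U(A,\overline a)$ by deleting the atoms whose entries are not $\sigma_0$-guarded. A *witness tree* for $A$ over $H$ is a tree of contexts in $H$ with the following properties.

- Each node is of the form $U(A,\overline a)$ if it is own, and $U^-(A,\overline a)$ if it is foreign. Its ports are its shared tuples.
- The top node has an initial type, and its tuple $\overline a$ is empty.
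- For each port $\overline t$ of a node there is one child. Its type is the label of $\overline t$, and its tuple is $\pi\overline t$.
- Along every infinite branch, the priorities of the types form an even sequence.

**Lemma B.8.** *There is a maximal family $H$ such that every countable model of $\varphi$ has witness trees over $H$ starting on either side.*

*Proof.* Let $A\models\varphi$ be countable. Choose normal codes for the structures $U(A,\overline a)$ and $U^-(A,\overline a)$, with the shared tuples as ports, not yet labelled. Start on the desired side with $\overline a$ empty. Below each port $\overline t$ hang a spine, and attach to every spine node the code for $\pi\overline t$ of the opposite side. Continue recursively.

The projections combine to a map into $(A,\{A\})$ that meets the hypotheses of Lemma B.4(b). Indeed, a guarded tuple that lies in an own context lies in one of its cells. So $\mathcal A_\varphi$ has an accepting run on this marked code.

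Label each port with its sort, the opposite side, and the following state and priority:

- a state that occurs at infinitely many right children of its spine;
- the largest priority on the infinite path from the top of the region through that spine.

Call a right child *good* if it has that state, and that priority has already occurred on this path by the time its parent is reached. Each spine has infinitely many good children. Choosing one for each port gives a tree with the four properties above.

Let $G_x$ consist of all labelled codes that occur with type $x$ in these trees, for all $A$ and both starting sides. By Lemma B.7, it remains to prove that $G$ is safe.

Take an assembly over $G$. Each of its codes, of type $x$ say, comes from the top region of an original subtree that has an accepting run from $q_x$. Take this subtree and, on each spine of its top region, replace distinct good children by the trees recursively built for the right children of the assembly. Leave all other children in place.

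The runs fit together, since the states agree. On a branch through infinitely many replacements, the largest priorities between successive replacements are the priorities of the types, so the branch is accepting. Every other infinite branch eventually stays in an original subtree. Hence the resulting code is accepted. The assembly embeds in it, context by context, and is accepted by (†). ∎

### The logic $L_k$

Let $H$ be a maximal family for $\varphi$, and let $x$ be a foreign label. Consider the signature with a $j$-ary symbol $D_j$ for $1\le j\le k$, and a symbol $N_{x'}$ for each label $x'$ of nonempty sort, with arity the size of that sort.

Call a pointed narrow structure $(M,\overline m)$ over this signature *colourable* if both of the following hold.

- The tuple $\overline m$ and all tuples in relations of $M$ have distinct entries.
- There is a context in $H_x$ with the domain of $M$ and root $\overline m$, in which no tuple of any $N_{x'}$ has label $x'$. Its ports are the nonempty tuples of distinct elements contained in $\overline m$, in a singleton, or in a tuple of a relation of $M$.

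Let $Q_{H,x}$ be the class of pointed narrow structures that are not colourable, where the marked tuple has the length of the sort of $x$.

**Lemma B.9.** *$Q_{H,x}$ is a quantifier, and an MSO definition of it is computable.*

*Proof.* To express colourability on a code, guess the labels of the ports, make the code normal, and test membership in $H_x$. By Lemma B.7 the answer does not depend on the code.

Suppose $(M',\overline m')$ maps homomorphically to a colourable $(M,\overline m)$. The homomorphism is injective on the ports of $M'$ and sends them to ports. Pulling back their labels, and the atoms inside them, gives a context with a port map to the context on $M$. By Lemma B.7 this context is in $H_x$, so $M'$ is colourable. Thus $Q_{H,x}$ is closed under homomorphisms. ∎

Let $\mathcal Q_{n+1}$ consist of $\mathcal Q_n$ and all quantifiers $Q_{H,x}$ arising from sentences of $\mathrm{GFP}(\mathcal Q_n)$. Define

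$$L_k:=\bigcup_n\mathrm{GFP}(\mathcal Q_n).$$

Each new quantifier is named by the finite data from which it is computed, so the syntax is decidable. Relation symbols inside such a name are bound: the truth of a quantified formula depends only on the relations defined by its arguments.

Items 1–3 of Theorem III.1 now follow from Definition B.2 and Lemmas B.3 and B.5. It remains to prove interpolation.

### The interpolant

Let $\varphi$ and $\psi$ be $L_k$-sentences, with signatures $\sigma_1$ and $\sigma_2$, such that $\varphi\land\psi$ is unsatisfiable. Put $\sigma_0=\sigma_1\cap\sigma_2$. We construct a $\sigma_0$-sentence $\vartheta$ with $\varphi\models\vartheta\models\neg\psi$. Let $H$ and $H'$ be the families that Lemma B.8 gives for $\varphi$ and $\psi$. We write $x,x'$ for labels of $\varphi$, and $y,y'$ for labels of $\psi$.

For foreign $x$, an *$x$-labelling* of a rooted $\sigma_0$-structure $F$ is a labelling of its shared tuples that is the port labelling of a context in $H_x$ with the same root and with $\sigma_0$-reduct $F$. We define $y$-labellings in the same way, using $H'$.

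Let $x$ be own and $y$ foreign. A set $W$ of pairs $(x',y')$ is *$(x,y)$-sufficient* if there are

- a context $F$ in $H_x$ whose ports are its shared tuples, with port labelling $\lambda$, and
- a $y$-labelling $\mu$ of the $\sigma_0$-reduct of $F$,

such that $(\lambda(\overline t),\mu(\overline t))\in W$ for all shared $\overline t$. Supersets of sufficient sets are sufficient.

We define a parity game on a countable $\sigma_0$-structure $A$. A *position* is a pair $(\overline a,x)$, where $\overline a$ is shared or empty and has the $\sigma_0$-reduct of the sort of $x$. Its priority is $p_x$. Play starts at $(\emptyset,x_0)$, where $x_0$ is the initial foreign label.

At $(\overline a,x)$, Eloise chooses a set $S$ of positions with nonempty tuples, and Abelard chooses the next position from $S$. Her choice must satisfy the applicable one of the following conditions.

**(F)** If $x$ is foreign, then $U(A,\overline a)$ has an $x$-labelling $\lambda$ *within* $S$. This means that $(\pi\overline t,\lambda(\overline t))\in S$ for all shared $\overline t$.

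**(O)** If $x$ is own, then for every foreign $y$ and every $y$-labelling $\mu$ of $U(A,\overline a)$, the set

$$W(\mu,S):=\{(x',\mu(\overline u)):\overline u\text{ is shared and }(\pi\overline u,x')\in S\}$$

is $(x,y)$-sufficient.

A player who cannot move loses. Eloise wins an infinite play if its sequence of priorities is even.

**Lemma B.10.** *There is an $L_k$-sentence $\vartheta$ over $\sigma_0$ that holds in a countable structure if and only if Eloise wins.*

*Proof.* Let $A[S]$ be the structure on $A$ in which $D_j$ consists of the shared $j$-tuples, and $N_{x'}$ consists of the shared tuples $\overline b$ of the right length with $(\overline b,x')\notin S$. Define $U[S]$ on $U(A,\overline a)$ in the same way, using $\pi\overline t$ in the condition on $S$.

The structure $U[S]$ is narrow, and $\pi$ maps it to $A[S]$. By the lifting construction, every pointed narrow structure that maps to $(A[S],\overline a)$ also maps to $U[S]$, pointed at its root. So the two satisfy the same quantifiers. Also, $U[S]$ is colourable exactly when $U(A,\overline a)$ has an $x$-labelling within $S$. Hence (F) says that $(A[S],\overline a)$ does not satisfy $Q_{H,x}$.

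For a set $W$ of pairs of labels, let $S_W$ consist of the positions $(\overline b,y')$, formed with labels of $\psi$, such that

$$(x',y')\in W\quad\text{whenever}\quad(\overline b,x')\in S.$$

Then $W(\mu,S)\subseteq W$ if and only if $\mu$ is within $S_W$. Hence (O) says that $(A[S_W],\overline a)$ satisfies $Q_{H',y}$ for every foreign $y$ whose sort has size $|\overline a|$ and every $W$ that is not $(x,y)$-sufficient. This is a finite conjunction.

Represent $S$ by one relation variable for each label. Being shared is expressed by a guard together with inequalities. So both conditions are $L_k$-formulas over $\sigma_0$ that are positive in these variables. Eloise's winning region is the usual alternating fixpoint of this monotone operator, with one level for each priority. Simultaneous fixpoints can be eliminated by Bekič's principle (see [25] for both facts). Let $\vartheta$ say that the winning region is a legal choice at $(\emptyset,x_0)$. ∎

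**Lemma B.11.** *$\varphi\models\vartheta$.*

*Proof.* By Lemma B.3 it suffices to consider a countable $A\models\varphi$. Eloise follows a witness tree for $A$ that starts on the foreign side. At a node with tuple $\overline a$, type $x$ and port labelling $\lambda$, she plays

$$S=\{(\pi\overline t,\lambda(\overline t)):\overline t\text{ is shared}\}.$$

If $x$ is foreign, then $\lambda$ witnesses (F). If $x$ is own, then for each $\mu$ the context at this node shows that $W(\mu,S)$ is sufficient, so (O) holds. Each reply of Abelard corresponds to a child, where she continues. Every resulting infinite play follows a branch of the witness tree, so she wins it. ∎

**Lemma B.12.** *$\vartheta\land\psi$ is unsatisfiable.*

*Proof.* Otherwise it has a countable model $B$. Fix a winning strategy for Eloise on the $\sigma_0$-reduct of $B$. Fix also a witness tree for $B$ over $H'$ that starts on the own side.

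We build a tree of $(\sigma_1\cup\sigma_2)$-structures. Each node is associated with two things:

- a play that follows the strategy and ends in a position $(\overline b,x)$;
- a node of the witness tree with the same tuple $\overline b$, whose type $y$ is on the side opposite to $x$.

We begin with the initial position and the top of the witness tree. At a given node, let $S$ be Eloise's move, and let $\mu$ be the port labelling in the witness tree.

*If $x$ is foreign,* take the $\sigma_2$-structure $U(B,\overline b)$. Add the $\sigma_1$-atoms prescribed by an $x$-labelling $\lambda$ given by (F). For each shared $\overline t$, create a child. Associate it with the next position $(\pi\overline t,\lambda(\overline t))$ and with the child at $\overline t$ in the witness tree.

*If $x$ is own,* then $\mu$ is a $y$-labelling, and (O) applies to it. We obtain a context $F$ in $H_x$ with port labelling $\lambda$, and a $y$-labelling $\mu'$ of its $\sigma_0$-reduct. Take $F$ and add the $\sigma_2$-atoms prescribed by $\mu'$. For each shared $\overline t$ in $F$ there is a shared $\overline u$ in $U(B,\overline b)$ with

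$$\mu(\overline u)=\mu'(\overline t)\qquad\text{and}\qquad(\pi\overline u,\lambda(\overline t))\in S.$$

Create a child for $\overline t$. Associate it with this position and with the child at $\overline u$ in the witness tree.

In both cases, the $\sigma_1$-reduct of the node is a context in $H_x$ and its $\sigma_2$-reduct is a context in $H'_y$. The two types of the child for $\overline t$ are the two labels of $\overline t$. So the root of that child is isomorphic to $\overline t$ over $\sigma_1\cup\sigma_2$. Glue along these isomorphisms to obtain a structure $J$.

The $\sigma_1$-reduct of $J$ is described by an assembly over $H$, because the sequences of types are those of plays won by Eloise. The $\sigma_2$-reduct is described by an assembly over $H'$, because the sequences of types are those of branches of the witness tree. By safety, $\varphi$ and $\psi$ are locally true in the respective covered structures.

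In either reduct, each guarded set lies in some context. If that context is foreign, the set lies in a port and hence in an own child. By Lemma B.4(a), $J\models\varphi\land\psi$. This is a contradiction. ∎

*Proof of Theorem III.1.* Items 1–3 were established above. Given an entailment $\varphi\models\chi$ in $L_k$, apply Lemmas B.10–B.12 with $\psi:=\neg\chi$ to obtain an interpolant in $L_k$. Since $L_k$ is decidable, an interpolant can be computed by enumerating the sentences over the common signature. ∎
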